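# Deser-type formula for hadronic atoms with a composite nucleus through order α⁶

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive the S-levels of a meson bound to a nucleus from the many-body Schrödinger equation, with absorptive pair forces and the full Coulomb interaction. For any nuclear spin and each principal quantum number, the shift and the width are obtained through order $\alpha^6$, with a proved remainder $O(\alpha^{7-\varepsilon})$. The term of relative order $\alpha$, which the summed-up Deser formula leaves open, is one expectation value in the Coulomb-free threshold wave function. Trueman's two-body relation is shown to hold for composite nuclei through order $\alpha^5$. It fails at order $\alpha^6$, by a closed expression in the polarizability and the quadrupole moment of the nucleus.

## 1 Introduction

The formula of Deser et al. [1] converts the shift and width of a hadronic atom into a scattering length. Its first corrections were a central subject of the HadAtom03 workshop [2]. There, Schweizer and Zemp used non-relativistic effective Lagrangians, and Ericson, Loiseau and Wycech [3] obtained the corrections in a solvable two-body model. The effective theory [4] was later applied to kaonic deuterium [5], and its leading logarithms were summed [6]. For the complex ground-state shift this gives

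$$\Delta E_1=-\frac{2\mu^2\alpha^3A}{1+2\mu\alpha A(\ln\alpha-1)} ,\tag{1}$$

where $\mu$ is the reduced mass.

In the effective theory, $A$ includes electromagnetic effects. In practice one inserts the Coulomb-free scattering length, as in the recent analysis [7] of the SIDDHARTA-2 data. A structure-dependent term of relative order $\alpha$ is then lost; the latest effective-theory study [8] counts such terms as a systematic error. For kaonic deuterium, Eq. (1) misses the width found in three-body calculations by up to 8% [9,10].

Trueman's relation [11] is more accurate, and rigorous expansions exist for two particles [12]. Its derivation requires a pure point-Coulomb force outside the nucleus. A composite nucleus violates this condition, because it is polarized and may have a quadrupole moment. Duerinck, Lazauskas and Dohet-Eraly [10] nevertheless found numerically that the relation reproduces the $K^-d$ levels to about 1 eV. We know of no many-body derivation that fixes its accuracy.

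Such a derivation is given below. It provides

- the existence and local uniqueness of each $nS$ level, and its expansion through order $\alpha^6$;
- the missing constant in Eq. (1), for an arbitrary nucleus;
- the first logarithm that Eq. (1) does not sum, and the first violation of Trueman's relation.

For two particles, the Coulomb constant and the effective-range integral go back to Schwinger, Jackson and Blatt, and Bethe [13]. A logarithm proportional to the polarizability is known in muonic atoms [14], where no strong force acts. Our proof combines Feshbach's projection with a variational identity of the Kohn–Kato type [15].

The framework is non-relativistic, and open channels are described by absorption. Vacuum polarization and relativistic and radiative corrections are not treated. They must be added before comparing with data, and they are larger than the last terms derived here.

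## 2 Energy shift and width of the $nS$ levels

Let $Z$ be the nuclear charge and $\kappa=\mu Z\alpha$ the inverse Bohr radius. We count energies from threshold, multiply them by $2\mu$, and fix a unit of length. With $\mathbf r$ and $\mathbf x_j$ the positions of the meson and the nucleons relative to the nuclear centre of mass,

$$H=H_0+\kappa W,\qquad H_0=-\Delta_r+h+V,$$
$$V=\sum_jv_j(\mathbf r-\mathbf x_j),\qquad W=\sum_jC_j\,w(\mathbf r-\mathbf x_j).\tag{2}$$

The self-adjoint operator $h$ is the nuclear Hamiltonian, with bounded, rapidly decreasing local forces. It also contains the Coulomb forces between the nucleons and the mass splittings of the charge channels. These are kept fixed when $\kappa$ varies. The $v_j$ are bounded, rapidly decreasing complex matrices, so charge exchange and absorption are allowed.

The function $w$ is $1/|\mathbf y|$, or the potential of a rapidly decreasing spherical unit charge. The matrix $C_j$ is $2/Z$ times the product of the charges of the meson and of nucleon $j$. Thus $\sum_jC_j=-2$ in the entrance channel. We assume the following.

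**(a)** $H$ is invariant under rotations and parity, and obeys time-reversal reciprocity.

**(b)** Zero is an isolated eigenvalue of $h$. Its eigenspace is one multiplet of spin $I$ and definite parity. We denote its projector by $P$ and put $Q=1-P$.

**(c)** $QH_0Q$ has a bounded inverse $B_0$ on the range of $Q$. In other words, no other continuum or closed-channel state lies at threshold.

**(d)** The scattering length is neither infinite nor zero, in the sense specified next.

We multiply wave functions by $r$ and work with $J=I$ and the parity of the S-wave. Then $P\Psi=\sum_\ell u_\ell(r)e_\ell$, where $e_\ell$ is the normalized channel vector with even orbital momentum $\ell\le2I$. By (a), $H$ is symmetric in a *bilinear* form $\langle f,f'\rangle=\int_0^\infty(f,f')\,dr$, in which the $e_\ell$ are real and orthonormal. The bracket $(\ ,\ )$ integrates over all variables except $r$.

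The first part of (d) means that $H_0\Psi=0$ has no nonzero solution with $P\Psi$ bounded and $Q\Psi\in L^2$. There is then a unique solution

$$H_0\Psi_0=0,\qquad P\Psi_0=(r+A)\,e_0+O(r^{-2}),\qquad Q\Psi_0\in L^2\tag{3}$$

(see Section 4). The second part of (d) is $A\ne0$.

**Result.** *Fix $n\ge1$ and $\varepsilon>0$. There is a $c>0$ such that, for all sufficiently small $\kappa$, $H$ has exactly one eigenvalue $E=-\kappa^2/\nu^2$ in this sector with $|\nu-n+2\kappa A|<c\kappa$. It satisfies*

$$-2\kappa\,[\pi\cot\pi\nu+g(\nu)]=\frac1{A_c}+\frac{r_c}{2}E-\frac{\Lambda\kappa^3}{A^2}\,g(n)+O(\kappa^{4-\varepsilon}),\tag{4}$$

*where $g(\nu)=\psi(\nu)+1/(2\nu)-\ln\nu$ and*

$$\frac1{A_c}=\frac1A+2\kappa(\ln\kappa R+\gamma)+c_2\kappa^2+\Big(c_3-\frac{\Lambda}{A^2}\ln\kappa\Big)\kappa^3,\qquad r_c=r_e+c_1\kappa .\tag{5}$$

*The constants $c_1,c_2,c_3$ do not depend on $n$ or $\kappa$, and*

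$$\ln R=\ln2+\gamma+\lim_{L\to\infty}\Big\{\ln L+\frac{1}{2A^2}\Big[L^2+4AL+\int_0^L(\Psi_0,W\Psi_0)\,dr\Big]\Big\},\tag{6}$$

$$r_e=\frac2{A^2}\int_0^\infty\big[(r+A)^2-(\Psi_0,\Psi_0)\big]dr,\tag{7}$$

$$\Lambda\kappa^2=2\mu\alpha\,\alpha_E+\frac{(I+1)(2I+3)}{18\,I(2I-1)}\,(\mu\alpha Q_N)^2 .\tag{8}$$

Here $\psi$ is the digamma function and $\gamma$ is Euler's constant. The scalar dipole polarizability $\alpha_E$ is normalized so that the polarization potential is $-\alpha\alpha_E/2r^4$. The spectroscopic quadrupole moment is $Q_N$, and its term is absent for $I<1$.

The $c_i$ are convergent integrals over $\Psi_0$ and the solution of one further Coulomb-free equation, Eq. (20). The remainder in Eq. (4) changes the energy by $O(\alpha^{7-\varepsilon})$. Its constant may depend on $n$.

Sections 3–6 contain the proof. Below, "rapid" means decreasing faster than any power of $r$, pointwise or in weighted $L^2$ norms.

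## 3 Long-range forces and Coulomb functions

By (b) and the Combes–Thomas estimate [16], the nuclear ground state decreases rapidly in the $\mathbf x_j$, and the reduced resolvent $h^{-1}$ preserves this property. The multipole expansion therefore holds in norm:

$$We_\ell=-\frac2re_\ell+\frac{1}{r^2}De_\ell+O(r^{-3}),\qquad PDP=0 .$$

Here $D$ is the dipole operator. For point charges, Hardy's inequality controls the region near $\mathbf x_j=\mathbf r$.

Put $\xi=h^{-1}De_0$ and $\beta=(De_0,\xi)$. The functions $Ve_\ell$ and $V\xi$ are rapid. The vectors $e_0,\xi,e_2$ have orbital momenta $0,1,2$, so each couples to $e_0$ through a single multipole. Up to rapid terms,

$$(e_0,We_0)=-\frac2r,\qquad(\xi,We_0)=\frac\beta{r^2},\qquad(e_2,We_0)=\frac q{r^3},\tag{9}$$

while $(e_\ell,We_0)=O(r^{-5})$ for $\ell\ge4$. For $I<1$ we set $q=0$.

The definition of the polarizability gives $\kappa^2\beta=\mu\alpha\alpha_E$. On the ground multiplet, the quadrupole part of $\kappa W$ is

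$$-\frac{\mu\alpha Q_N}{r^3}\,\frac{3(\mathbf I\cdot\hat{\mathbf r})^2-I(I+1)}{I(2I-1)} .$$

The square of $3(\mathbf I\cdot\hat{\mathbf r})^2-I(I+1)$ has angular average $I(I+1)(2I-1)(2I+3)/5$, which fixes $\kappa^2q^2$. Hence Eq. (8) is equivalent to

$$\Lambda=2\beta+\tfrac5{18}q^2 .\tag{10}$$

Next, put $k(r)=2\kappa/r+E$. Let $F=r+O(r^2)$ and $G=1-2\kappa r\ln r+O(r^2\ln r)$ be the Frobenius solutions of $u''=-ku$. Both are entire in $\kappa$ and $E$. The small-argument expansion of the Whittaker function $W_{\nu,1/2}(2\kappa r/\nu)$ shows that $Y=F+bG$ decays at infinity exactly when

$$\frac1b=-2\kappa\,[\pi\cot\pi\nu+g(\nu)+\ln2\kappa+2\gamma-1].\tag{11}$$

We use $b$ as the energy variable, in a disc $|b-A|\le\delta_0<|A|$. For small $\kappa$, Eq. (11) defines a one-to-one analytic function $\nu=n-2\kappa b+O(\kappa^2\ln\kappa)$. In particular, the distance of $E$ from $-\kappa^2/n^2$ is bounded below by a multiple of $\kappa^3$. All estimates below are uniform in the disc.

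Give $\kappa$ degree one and $E$ degree two. Let $Y_j$ be the part of $Y$ of degree $j$ at fixed $b$, so that $Y_0=r+b$ and $Y_1=-\kappa(r^2+2br\ln r)$. For $r\ge1$ and $j\ge0$,

$$|Y-Y_0-\dots-Y_{j-1}|\le C\kappa^jr^{j+1},\tag{12}$$

and the derivative obeys the same bound with $r^j$. For $\kappa r\le1$ this follows from the Frobenius series. For $\kappa r\ge1$ each term obeys the bound separately, since $\kappa Y$ and $Y'$ are bounded by a decaying exponential in $\kappa r$.

The D-wave induced by the quadrupole moment can be found explicitly, in the manner of Dalgarno and Lewis [17]:

$$\chi=\frac{Y}{4r}-\frac{Y'}{12}-\frac{\kappa Y}{36},\qquad-\chi''+\Big(\frac6{r^2}-k\Big)\chi=\frac Y{r^3}.\tag{13}$$

To check this, note that $-d^2/dr^2-k$ maps $Y/r$ to $2Y'/r^2-2Y/r^3$, and maps $Y'$ to $-2\kappa Y/r^2$.

## 4 Elimination of the closed channels

### The problem at threshold

Write $\langle r\rangle=(1+r^2)^{1/2}$. The operator $B_0$ is bounded in every space with weight $\langle r\rangle^p$. Indeed, conjugation with $\langle\tau r\rangle^p$ changes only the kinetic energy, by a relatively bounded term of size $O(\tau)$.

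Eliminating $Q\Psi$ from $H_0\Psi=f$ gives

$$(L_0+U_0)P\Psi=Pf-PVB_0Qf,\qquad U_0=PVP-PVB_0VP,$$

with $L_0=-d^2/dr^2+\ell(\ell+1)/r^2$. The operator $U_0$ stays bounded when multiplied on both sides by any power of $\langle r\rangle$.

Let $K_\infty=r_<^{\ell+1}r_>^{-\ell}/(2\ell+1)$ be the Green function of $L_0$, and put $\omega=\langle r\rangle^{-3}$. Then $\omega K_\infty\omega$ is compact, and (d) excludes a solution of the homogeneous integral equation. The Fredholm alternative gives $\Psi_0$. Both $Q\Psi_0$ and $(e_0,\Psi_0)-r-A$ are rapid.

The same argument solves the inhomogeneous equation. Suppose that $rQf\in L^2$ and that, up to rapid terms, $(e_0,f)=O(r^{-4})$ and $(e_\ell,f)=O(r^{-3})$ for $\ell\ge2$. Inserting $K_\infty$ gives a solution with

$$(e_0,\Psi)=\text{const}+O(r^{-2}),\qquad(e_\ell,\Psi)=O(r^{-1})\ \ (\ell\ge2),\qquad rQ\Psi\in H^2 .\tag{14}$$

The first two estimates may be differentiated once.

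### A uniform resolvent bound

Fix $0<\eta<1/2$. Define the weight $m=r^{1/2}$ for $r\le1$ and $m=\min(r,1/\kappa)^{3/2+\eta}$ for $r\ge1$, and the dual norms

$$\|u\|_-=\|Pu/m\|+\|Qu\|,\qquad\|f\|_+=\|mPf\|+\|Qf\| .$$

Choose a real, smooth, compactly supported S-wave function $\phi=P\phi$ with $\langle\phi,\Psi_0\rangle\neq0$, and set $M=H-E+\phi\langle\phi,\cdot\,\rangle$. We claim that, for small $\delta_0$ and $\kappa$,

$$\|M^{-1}f\|_-\le C\|f\|_+ .\tag{15}$$

*Step 1.* The operator $W$ is bounded relative to $-\Delta_r$. By (c), $B=[Q(H-E)Q]^{-1}$ therefore exists and equals $B_0+O(\kappa)$. The block $Q(V+\kappa W)P$ is $O(\langle r\rangle^{-2})$, and $m\le\langle r\rangle^2$. It thus suffices to prove Eq. (15) for the Schur complement $L_0-k+U+\phi\langle\phi,\cdot\,\rangle$, where

$$U=P(V+\kappa W+2\kappa/r)P-P(V+\kappa W)B(V+\kappa W)P .$$

The function $P(W+2/r)P$ is $O(1/r)$ at the origin and $O(r^{-3})$ at infinity. Consequently

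$$\|m(U-U_0)m\|\le C\kappa^{1-2\eta}.\tag{16}$$

*Step 2.* The Coulomb resolvent $K=(L_0-k)^{-1}$ satisfies $\|m^{-1}Km^{-1}\|\le C$. To see this, separate its poles at the $n$-th level. The normalized eigenfunctions obey $\|u_{n\ell}/m\|^2\le C\kappa^3$, which compensates the energy denominator. For the remaining part $K'$, scaling and Hardy's inequality give $\|(r^{-1}+\kappa)K'(r^{-1}+\kappa)\|\le C$. Finally, $1/m\le r^{-1}+\kappa$.

*Step 3.* The S-wave kernel of $K$ is $F(r_<)Y(r_>)/b$, which tends to $r_<+rr'/b$ as $\kappa\to0$. For $\ell\ge2$, the decaying solution contains the regular one with a coefficient $O(\kappa^{2\ell+1}/|\nu-n|)$, which tends to zero. The kernel of $K$ thus converges, uniformly on bounded sets, to

$$K_b=K_\infty+\frac{rr'}{b}\,e_0(e_0,\cdot\,).$$

Since $\omega m\to0$ at infinity, uniformly in $\kappa$, Step 2 then gives $\omega K\omega\to\omega K_b\omega$ in norm. The limit is compact.

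*Step 4.* Write $U_0+\phi\langle\phi,\cdot\,\rangle=\omega\tilde U\omega$, with $\tilde U$ bounded. A null vector of $1+\tilde U\omega K_A\omega$ would give a nonzero solution of

$$(L_0+U_0)u=-\phi\langle\phi,u\rangle,\qquad u=\lambda(r+A)e_0+O(r^{-2}).$$

Pair this equation with $P\Psi_0$. The Wronskian at infinity vanishes, so $\langle\phi,u\rangle=0$. Assumption (d) then gives $u=\lambda P\Psi_0$, and $\langle\phi,\Psi_0\rangle\ne0$ forces $\lambda=0$. So there is no null vector.

By Step 3 and continuity in $b$, the operator $1+\tilde U\omega K\omega$ has a uniformly bounded inverse for small $\delta_0$ and $\kappa$. The formula

$$(L_0-k+\omega\tilde U\omega)^{-1}=K-K\omega(1+\tilde U\omega K\omega)^{-1}\tilde U\omega K$$

and Step 2 give the required bound with $U_0$ in place of $U$. A Neumann series, convergent by Eq. (16), completes the proof of Eq. (15).

### The variational identity

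The energy $E$ is an eigenvalue exactly when the analytic function $d(b)=1-\langle\phi,M^{-1}\phi\rangle$ vanishes. For any trial function $\Psi$ in the domain of $H$, put $\rho=(H-E)\Psi$ and $\sigma=\langle\phi,\Psi\rangle$. Then $\sigma\phi=M\Psi-\rho$, and the symmetry of $M$ gives

$$\sigma^2d(b)=\langle\Psi,\rho\rangle-\langle\rho,M^{-1}\rho\rangle=\langle\Psi,\rho\rangle+O(\|\rho\|_+^2).\tag{17}$$

A trial function correct to first order in $\kappa$ will therefore determine the level through third order.

## 5 The trial wave function

Let $\theta(r)$ be smooth, with $\theta=0$ for $r\le1$ and $\theta=1$ for $r\ge2$. We dress the Coulomb wave with the induced D-wave and the induced dipole:

$$\Psi_{\rm out}=\theta\,\big[Ye_0-\kappa q\,\chi e_2-\kappa r^{-2}Y\xi\big],\qquad S=(H-E)\Psi_{\rm out}.\tag{18}$$

By Eq. (13), the second term cancels the quadrupole source $\kappa qr^{-3}Ye_2$. Since $h\xi=De_0$, the third term cancels the dipole source $\kappa r^{-2}YDe_0$. The radial operator acting on the third term is evaluated with

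$$\Big(-\frac{d^2}{dr^2}+\frac2{r^2}-k\Big)\frac Y{r^2}=\frac{4Y'}{r^3}-\frac{4Y}{r^4}.$$

For $r>2$, up to rapid terms, Eq. (9) now gives

$$(e_0,S)=-\kappa^2\Big(\frac{\beta Y}{r^4}+\frac{q^2\chi}{r^3}\Big),$$
$$(e_\ell,S)=O(\kappa^2r^{-3})+O(\kappa r^{-4})\ \ (\ell\ge2),\qquad QS=O(\kappa r^{-2}).\tag{19}$$

Every term is linear in $Y$ and $Y'$. By Eq. (12), each further degree in its Taylor expansion costs at most a factor $\kappa r$. Write the terms of degree zero and one as $S_0(b)+\kappa S_1(b)$, so that $S_0(b)=H_0\theta(r+b)e_0$.

The inner part of the trial function is $X=X_0+\kappa X_1$. Here $X_0=\Psi_0-\theta(r+A)e_0$, and $X_1$ solves

$$H_0(X_1+A_1\theta e_0)=-S_1(A)-WX_0 .\tag{20}$$

The source satisfies the conditions for Eq. (14). We choose $A_1$ to be the constant appearing there. Then

$$PX_0=O(r^{-2}),\qquad PX_1=O(r^{-1}),\qquad QX_0\text{ is rapid},\qquad rQX_1\in H^2 .$$

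The quantities $X_0$, $X_1$ and $A_1$ do not depend on $n$, $b$ or $\kappa$.

Take $\Psi=\Psi_{\rm out}+X$ and put $\delta=b-A-\kappa A_1$. The residual is

$$\rho=\delta\,H_0\theta e_0+\kappa[S_1(b)-S_1(A)]+[S-S_0-\kappa S_1]+[\kappa^2WX_1-EX].$$

The first two terms have norm $O(|\delta|+\kappa^2)$. The third has a $P$-part $O(\kappa^2r^{-3})$ and a $Q$-part $O(\kappa^2r^{-1})$, so its norm is $O(\kappa^2)$. The last has a $P$-part $O(\kappa^2r^{-2}+\kappa^3r^{-1})$ and a $Q$-part of norm $O(\kappa^2)$. Integrating with the weight $m$, we find

$$\|\rho\|_+\le C\,(|\delta|+\kappa^{2-\eta}).\tag{21}$$

## 6 The quantization condition

### Regular contributions

By symmetry,

$$\langle\Psi,\rho\rangle=\langle\Psi_{\rm out},S\rangle+2\langle X,S\rangle+\langle X,(H-E)X\rangle .$$

The last term is a polynomial in $\kappa$ and $E$. In the other two, the region $r<2$ and the rapid terms can be expanded to any degree by Eq. (12).

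Consider a remaining integrand of size $\kappa^jr^{-p}$. Its Taylor term of total degree $i$ is $O(\kappa^ir^{i-j-p})$. If $j+p\ge5$, all terms with $i\le3$ are integrable. Splitting the integral at $r=1/\kappa$ shows that the remainder is $O(\kappa^4\ln\kappa)$. The products that occur are:

| Product | Size | $j+p$ |
|---|---|---|
| $\Psi_{\rm out}$ with $S$, channel $e_0$ | $\kappa^2r^{-2}$ | 4 |
| $\Psi_{\rm out}$ with $S$, channel $e_2$ | $\kappa\,(\kappa^2r^{-3}+\kappa r^{-4})$ | 6 |
| $Q\Psi_{\rm out}$ with $QS$ | $\kappa^2r^{-3}$ | 5 |
| $PX$ with $PS$ | $(r^{-2}+\kappa r^{-1})(\kappa^2r^{-3}+\kappa r^{-4})$ | 7 |

The product of $\kappa QX_1$ with $QS$ has a Taylor remainder bounded by $C\kappa^4|QX_1|$. This is integrable, because $rQX_1\in L^2$. Only the first line of the table therefore needs separate treatment.

### The long-distance term

That line is

$$T=-\kappa^2\int\theta^2\Big(\frac{\beta Y^2}{r^4}+\frac{q^2Y\chi}{r^3}\Big)dr .$$

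We write $\simeq$ for equality up to integrals over $1\le r\le2$, which are power series in $\kappa$ and $E$. Inserting Eq. (13) and integrating by parts gives

$$\int\theta^2\frac{Y\chi}{r^3}\,dr\simeq\int\theta^2Y^2\Big(\frac1{8r^4}-\frac{\kappa}{36r^3}\Big)dr .$$

For any function $f$, the equation $Y''=-kY$ implies

$$\frac d{dr}\Big[f(Y'^2+kY^2)-f'YY'+\tfrac12f''Y^2\Big]=\Big(\tfrac12f'''+2kf'+k'f\Big)Y^2 .$$

The choices $f=1$ and $f=1/r$ yield

$$\kappa\int\theta^2\frac{Y^2}{r^2}\,dr\simeq0,\qquad\int\theta^2Y^2\Big(\frac3{r^4}+\frac{6\kappa}{r^3}+\frac{2E}{r^2}\Big)dr\simeq0 .$$

The prefactor $\kappa^2$ in $T$ compensates the division by $\kappa$ needed to use the first relation. With Eq. (10),

$$T\simeq\Lambda\kappa^3\int\theta^2\frac{Y^2}{r^3}\,dr .\tag{22}$$

Now compare $Y$ with the unperturbed wave $F_n=re^{-x/2}L^1_{n-1}(x)/n$, where $x=2\kappa r/n$. For $1\le r\le1/\kappa$, the Frobenius series gives $Y-F_n=b+O(\kappa r\ln2r)$. At larger $r$, the difference is $O(\ln\kappa)$ times a decaying exponential in $\kappa r$, because $\nu-n=O(\kappa)$. Replacing $Y$ by $F_n$ thus changes the integral in Eq. (22) by $\int\theta^2(2br+b^2)r^{-3}dr+O(\kappa\ln^2\kappa)$.

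The remaining hydrogenic integral is standard. Expanding $L^1_{n-1}$ in the orthogonal polynomials $L^s_j$ gives

$$\int_0^\infty x^se^{-x}[L^1_{n-1}]^2dx=\sum_{j=0}^{n-1}\Big[\frac{(1-s)_{n-1-j}}{(n-1-j)!}\Big]^2\frac{\Gamma(j+s+1)}{j!}.$$

Taking the finite part at $s=-1$ we obtain, at fixed $a$,

$$\int_a^\infty\frac{F_n^2}{r^3}\,dr=-\ln2\kappa a-g(n)-2\gamma+\tfrac12+O(\kappa).$$

Collecting all terms,

$$\langle\Psi,\rho\rangle=\Pi(\kappa,E,\delta)-\Lambda\kappa^3[\ln\kappa+g(n)]+O(\kappa^4\ln^2\kappa),\tag{23}$$

where $\Pi$ is a polynomial whose coefficients do not depend on $n$.

### The linear terms

Put $y=r+A$. For each function $\Phi$ used below, with $u=(e_0,\Phi)$, Green's formula reads

$$\int_0^L(\Psi_0,H_0\Phi)\,dr=u(L)-y(L)u'(L)+o(1).\tag{24}$$

The other channels give no boundary term, since $\Psi_0=O(r^{-2})$ there and $\Phi$ is bounded.

First take $\Phi=\theta e_0$. Equation (24) gives $\Pi(0,0,\delta)=\delta+O(\delta^2)$.

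Next, at $\delta=0$ the residual has no term of degree zero or one. Hence $\Pi(\kappa,0,0)=O(\kappa^2)$. The first-order part $\Phi$ of $\Psi$ obeys $H_0\Phi=-W\Psi_0$ and has $u=A_1-r^2-2Ar\ln r+O(r^{-2})$. Equation (24) then gives

$$A_1=-\lim_{L\to\infty}\Big[\int_0^L(\Psi_0,W\Psi_0)\,dr+L^2+4AL+2A^2\ln L+2A^2\Big].$$

This shows that the limit in Eq. (6) exists, and that

$$A_1=-2A^2(\ln R-\ln2-\gamma+1).\tag{25}$$

Finally, the coefficient of $E$ in $\Pi$ at $\kappa=\delta=0$ is $\langle\Psi_0,H_0\Phi-\Psi_0\rangle$, with $\Phi=-\theta(r^3/6+Ar^2/2)e_0$. For this $\Phi$ one has $u-yu'=\int_0^Ly^2dr$ at $r=L$. The coefficient is therefore $A^2r_e/2$, with $r_e$ as in Eq. (7).

### Solution

For small $\delta_0$ and $\kappa$, the function $\sigma$ does not vanish in the disc. Equations (17), (21) and (23) give $\sigma^2d(b)=\delta+O(\delta^2)+o(1)$ as $\kappa\to0$. After decreasing $\delta_0$ if necessary, Rouché's theorem shows that $d$ has exactly one zero in the disc.

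At this zero the same equations give $|\delta|\le C(|\delta|^2+\kappa|\delta|+\kappa^2)$, so $\delta=O(\kappa^2)$. The error in Eq. (17) is then $O(\kappa^{4-2\eta})$. Solving for $\delta$,

$$b=A+\kappa A_1+a_2\kappa^2-\tfrac12A^2r_eE+a_3\kappa^3+a_4\kappa E+\Lambda\kappa^3[\ln\kappa+g(n)]+O(\kappa^{4-2\eta}),$$

with constants $a_i$ independent of $n$. We expand $1/b$, insert it in Eq. (11), use Eq. (25), and choose $2\eta\le\varepsilon$. This gives Eqs. (4) and (5) and completes the proof.

## 7 Comparison with earlier formulae, and kaonic deuterium

### The summed-up formula

Let $\Delta E_n$ be the complex shift from the point-Coulomb level in ordinary units, so that $\Gamma_n=-2\,{\rm Im}\,\Delta E_n$. Expanding Eq. (4) around $\nu=n$ gives

$$\Delta E_n=-\frac{2\kappa^3A}{\mu n^3}\Big\{1+2\kappa A\Big[\ln\frac{\kappa R}{n}+\psi(n)+\gamma-\frac1n\Big]+O(\kappa^2)\Big\}^{-1}.\tag{26}$$

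The remainder contains no logarithm at order $\kappa^2$. The resummation of Ref. [6] is thus proved for composite nuclei, and the first logarithm that it omits is the term $\Lambda\kappa^3\ln\kappa$ in Eq. (5).

For $n=Z=1$, Eq. (26) is Eq. (1) with

$$\ln\alpha\ \longrightarrow\ \ln\alpha+\ln\mu R .$$

Using Eq. (1) with a Coulomb-free scattering length amounts to setting the complex length $R$ equal to $1/\mu$.

As a check, apply Eq. (6) formally to the model of Ref. [3], a zero-range force at the centre of a charged shell of radius $R_s$. There $\Psi_0=r+A$ and $W=-2/\max(r,R_s)$. Equation (26) gives the relative correction

$$-2\kappa R_s+2\kappa A\,(2-\gamma-\ln2\kappa R_s)-\frac{\kappa R_s^2}{3A}.$$

The first two terms are those of Ericson, Loiseau and Wycech. The third is the usual finite-size shift $\tfrac23\mu^3\alpha^4R_s^2$, which is included in $R$ and should not be added a second time.

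### Trueman's relation

Without its $\Lambda$ term, Eq. (4) is Trueman's relation, with $A_c$ and $r_c$ playing the roles of the Coulomb-modified scattering length and effective range. The extra term shifts the level by

$$-\frac{2\Lambda\kappa^6}{\mu n^3}\,g(n).\tag{27}$$

Since $g(n)=-1/(12n^2)+1/(120n^4)+\dots$ is not linear in $1/n^2$, this shift cannot be absorbed into $A_c$ and $r_c$. Since it is real, the widths obey the two-body relation through order $\alpha^6$.

### Kaonic deuterium

Here $\kappa=0.01445\ {\rm fm}^{-1}$, $\alpha_E\approx0.63\ {\rm fm}^3$ and $Q_N\approx0.29\ {\rm fm}^2$. Then $\Lambda\kappa^3\approx2.6\times10^{-4}$ fm, almost entirely from the polarizability, and Eq. (27) amounts to about 0.01 eV in the ground state. The first violation of the two-body relation is thus far below the 1 eV level at which it was tested in Ref. [10].

The constant $R$ matters much more, and its size can be read off from published numbers. For the AV18 nuclear force, Ref. [10] gives, in our sign convention, $A=(-1.45+1.361i)$ fm and $A_c=(-1.34+1.044i)$ fm. Dropping $O(\kappa^2)$ in Eq. (5) yields $\ln\mu R\approx1.0-0.6i$. The two other nuclear forces used there give the same value within about 0.1. The ground-state shifts compare as follows.

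| Method | $\Delta E_1$ (eV) |
|---|---|
| Summed-up formula (1), from Ref. [10] | $794-508i$ |
| Eq. (26) with this $R$ | $785-557i$ |
| Three-body bound-state calculation [10] | $787-550i$ |

The constant reduces the error in the width from 8% to about 1%. This comparison measures the importance of $R$. It is not an independent test of Eq. (6), because $R$ was inferred here from a calculation that includes the Coulomb force. We have not evaluated Eq. (6) with a realistic wave function. That requires one quadrature over the zero-energy solution of the Coulomb-free Faddeev equations.
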